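# Clustering regimes of 1D four-colour cyclic cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast interfaces disappear in the four-colour cyclic cellular automaton on $\mathbb Z$, started from independent symmetric colour differences. We prove a gap theorem: the interface density is either of exact order $t^{-1/3}$, as predicted by Frachebourg, Krapivsky and Ben-Naim, or at most $t^{-1/2+o(1)}$. The first alternative is equivalent to one inequality at some finite time. Both alternatives occur. In particular, the order is $t^{-1/2}$ when stationary interfaces are rare, so the predicted exponent is not universal. We do not decide which alternative holds for the uniform measure. For the four-colour cyclic particle system of Bramson and Griffeath we prove the upper bound $t^{-1/3+o(1)}$.

## 1. Introduction

The cyclic cellular automaton of Fisch [5] models an excitable medium, or a cyclic food chain. With four colours its alphabet is $\mathcal A:=\mathbb Z/4\mathbb Z$, and its orbits in $\mathcal A^{\mathbb Z}$ are given by
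$$x^{t+1}_k=\begin{cases}x^t_k+1,&\text{if } x^t_{k-1}=x^t_k+1\text{ or }x^t_{k+1}=x^t_k+1,\\ x^t_k,&\text{otherwise.}\end{cases}$$
The *step* $x_{k+1}-x_k$ determines the type of an interface. A step $1$ is a *pulse* travelling to the left, and a step $-1$ is a pulse travelling to the right. A step $2$ is a stationary *dislocation*, also called a blockade. Counter-propagating pulses annihilate. A dislocation reflects the pulse that hits it and disappears. If it is hit from both sides at once, it survives and the two pulses disappear.

We take independent initial steps with law
$$\mu(1)=\mu(-1)=a,\qquad \mu(2)=b,\qquad \mu(0)=1-2a-b,\qquad 0<a\leqslant\tfrac14,\quad b>0 .$$
The uniform product measure corresponds to $a=b=1/4$. We are interested in the *interface density* and the *persistence probability*,
$$\rho_t:=\mathbb P(x^t_0\ne x^t_1),\qquad p_t:=\mathbb P(x_0^s=x_0^0\text{ for all }s\leqslant t).$$

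With three colours there are no dislocations, and Fisch [6] showed $\rho_t\sim ct^{-1/2}$. He also presented evidence that four colours give a different rate. Frachebourg, Krapivsky and Ben-Naim [8] predicted the exponent $1/3$, both for the automaton and for its stochastic counterpart, the cyclic particle system of Bramson and Griffeath [2]. Foxall and Lyu [7] proved $\rho_t\to0$ for the particle system, noted that an ergodic argument gives the same for the automaton, and asked for the rate. We know of no published rate for either model. The closely related model with absorbing blockades was solved by Haslegrave, Sidoravicius and Tournier [9], but reflection destroys the renewal property used there, cf. [1].

We show that the automaton has no exponent strictly between $1/3$ and $1/2$, and none below $1/3$ (Theorem 4.1). The exponent is $1/2$ when dislocations are rare and $1/3$ when pulses are rare (Theorem 4.2). For the uniform measure it follows that if clustering is slower than with three colours by any power of $t$, then the predicted law holds up to constants. We do not prove this premise, so the prediction for the uniform measure is reduced but not settled. For the particle system we prove the upper half of the prediction, up to a factor $t^{o(1)}$ (Theorem 5.1).

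Our terminology of steps, pulses and dislocations follows the analysis of Greenberg–Hastings automata by Kesseböhmer, Rademacher and Ulbrich [10]. They sort interfaces by step size into annihilating pulses and stationary dislocations, and observe that the half-lattices on either side of a stationary position evolve independently. We use a similar decoupling at all sites that have not yet changed colour. It gives product formulae of Wiener–Hopf type [4], and the regime is decided by whether the product of two of the factors has a positive limit. Expressing survival as the square of a half-line probability is borrowed from [9]. Similar product structures occur in hierarchical coalescence [3].

Section 2 fixes the notation. Section 3 develops the decomposition at unchanged sites. Section 4 contains the main results on the automaton, and Section 5 treats the particle system. Section 6 lists what remains open.

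## 2. Preliminaries and notation

### 2.1. Probabilistic setting

Let $n_t$ and $\beta_t$ be the densities of pulses and dislocations, so that $\rho_t=n_t+\beta_t$. Neither kind of interface is ever created, hence both densities are non-increasing. We write $f_t\asymp g_t$ if $f_t/g_t$ stays between two positive constants for $t\geqslant1$. The constants $c,C>0$ may change from line to line and may depend on $a,b$, unless they are called absolute.

The rule also acts on any interval of $\mathbb Z$ *in isolation*, by ignoring missing neighbours. A site is *$t$-unchanged* if its colour is constant up to time $t$. Induction on $t$ gives the following.

**Lemma 2.1.**

(i) If a site is $t$-unchanged, the two parts ending at this site evolve up to time $t$ as in isolation. Conversely, gluing two configurations at an end site that is $t$-unchanged in both gives a $t$-unchanged site.

(ii) If an edge has an even step at all times less than $t$, its two sides evolve up to time $t$ as in isolation.

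### 2.2. Words and labels

A *word* $w$ of length $|w|=n\geqslant0$ is a sequence of $n$ steps, viewed as a colouring of $[0,n]$ up to a constant. Its *weight* $\mu(w)$ is the product of the probabilities of its steps. It is *odd* or *even* according to its number of pulses. Words are concatenated by identifying end sites.

The *history* $H(y)$ of a word or right half-line $y$ is the set of times at which its left end changes colour in isolation. For the random half-line we put
$$q_t(S):=\mathbb P(H\cap[1,t]=S),\qquad u_t:=q_t(\varnothing),\qquad Q_t:=\sum_S q_t(S)^2 .$$
Lemma 2.1 and reflection symmetry give
$$p_t=u_t^2,\qquad \beta_t=bQ_t\geqslant bu_t^2. \tag{1}$$
Indeed, a dislocation survives exactly as long as the histories of its two sides agree.

Initially each site carries its position as a *label*. A site that changes colour copies the label of the neighbour that caused the change, the left one in case of a tie. Labels remain non-decreasing in space, so the sites with a given label form a monochromatic interval, its *family*. An end of a family of colour $\alpha$ is *attacked* if its outer neighbour has colour $\alpha+1$.

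**Lemma 2.2.**

(i) If the right end $k$ of a family is attacked at time $t$, then at each time $t+j$ the family is empty or has right end $k-j$. The mirror statement holds for the left end.

(ii) A site that has changed colour never regains its own label.

(iii) For each $t$, every word has a $t$-unchanged site in isolation.

*Proof.* (i) At time $t+1$ site $k$ has colour $\alpha+1$. The family is then empty or has right end $k-1$, which is again attacked.

(ii) Just before its first change, the site is an attacked end of its own family, so (i) applies.

(iii) The labels at time $t$ define a non-decreasing self-map of $[0,n]$. Such a map has a fixed point, and (ii) applies to it. ∎

## 3. The block decomposition

### 3.1. Leading words

A word $w$ of length $n\geqslant1$ is *leading* if $H(w)\neq\varnothing$ and site $0$ has label $n$ at the time $\tau=\tau(w):=\min H(w)$. We put $\sigma=\sigma(w):=\tau-n\geqslant0$.

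At time $\tau$ all sites of a leading word have label $n$. Hence the word is odd and monochromatic from then on. Every edge has carried a pulse, and site $n$ is the only site that has never changed.

**Lemma 3.1.** A word or half-line $y$ has non-empty history if and only if $y=wy'$ with $w$ leading and $H(y')\cap[1,\sigma(w)]=\varnothing$. This factorisation is unique, and
$$H(y)=\{\tau(w)\}\cup(H(y')+|w|).$$
The part $y'$ evolves as in isolation. For $t\geqslant\tau(w)$, site $0$ has the colour and label that the left end of $y'$ had at time $t-|w|$.

*Proof.* Let site $0$ first change at time $\tau$, acquiring label $n$, and let $\alpha$ be the colour of this family. By Lemma 2.2(i), the left end of the family is not attacked before time $\tau$, and site $n$ is not attacked from the right before time $\sigma=\tau-n$. So $n$ is $\sigma$-unchanged. Cut $y=wy'$ at $n$. Then $H(y')$ avoids $[1,\sigma]$, and the labelled orbits of $y$ and $w$ agree on the triangle $k\leqslant n$, $k+t\leqslant\tau$. Hence $w$ is leading.

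Conversely, given $w$ and $y'$, define a labelled space-time diagram in three parts:

- on the triangle, use the orbit of $w$;
- for $k\geqslant n$, use the orbit of $y'$;
- for $k\leqslant n$ and $k+t\geqslant\tau$, use the state of the left end of $y'$ at time $k+t-n$.

These prescriptions are consistent, because the family of $n$ in $w$ has reached site $k$ by time $\tau-k$. In the third part no site is attacked from the left, so each site takes over the state of its right neighbour. The diagram therefore obeys the rule and is the orbit of $y$. All claims follow. ∎

### 3.2. Product formulae

A *$t$-block* is a word of positive length whose $t$-unchanged sites, in isolation, are exactly its two ends. It is *left-active* if its left end changes at time $t+1$, and *right-active* is defined likewise. By Lemma 2.2(iii), no block is both.

For $z\in[0,1]$, let $\Phi_t^+(z)$ be the sum of $\mu(w)z^{|w|}$ over all $t$-blocks, and $h_t^+(z)$ the sum over the left-active ones. Define $\Phi_t^-$ and $h_t^-$ in the same way with a sign $-1$ for odd words. Put
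$$U_t(z):=\prod_{s<t}(1-h_s^+(z)),\qquad W_t(z):=\prod_{s<t}(1-h_s^-(z)),\qquad W_t:=W_t(1).$$
Let $\pi_t$ be the total weight of odd $t$-blocks.

**Proposition 3.1.** We have $h_t^+(1)\leqslant1/2$, $U_t(1)=u_t$ and
$$1-\Phi^+_t(z)=\frac{1-z}{U_t(z)^2},\qquad 1-\Phi_t^-(z)=\frac{1-(1-4a)z}{W_t(z)^2},\qquad \pi_t=\frac{2a}{W_t^2}. \tag{2}$$
Moreover, with sums over leading words,
$$U_{t-1}-U_t=\sum_{\tau(w)=t}\mu(w)z^{|w|}U_{\sigma(w)},\qquad W_t(z)-W_{t-1}(z)=\sum_{\tau(w)=t}\mu(w)z^{|w|}W_{\sigma(w)}(z). \tag{3}$$
The product $U_t(z)W_t(z)$ is positive, non-increasing in $t$, and at most $1$.

*Proof.* The $0$-blocks are the single steps, so $\Phi_0^+=z$ and $\Phi_0^-=(1-4a)z$.

A $(t+1)$-block is a sequence of $t$-blocks in which every junction changes at time $t+1$ and neither end does. Write $L$, $R$, $N$ for left-active, right-active and inactive blocks. The possible sequences are $R^jNL^i$ with $i,j\geqslant0$ and $R^jL^i$ with $i,j\geqslant1$. Hence, for either sign,
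$$\Phi_{t+1}=\frac{\Phi_t-2h_t+h_t^2}{(1-h_t)^2},\qquad\text{that is,}\qquad 1-\Phi_{t+1}=\frac{1-\Phi_t}{(1-h_t)^2}.$$
Inductively $\Phi_t^+(1)=1$, so $h_t^+(1)\leqslant1/2$ and the series converge. This gives (2), since $2\pi_t=1-\Phi_t^-(1)$.

For $z<1$, let $V_t^\pm$ be the corresponding sums over all words whose history avoids $[1,t]$. Suppose the history of a word starts at $t+1$. By Lemma 2.2(iii) the word has a $t$-unchanged site other than $0$. It is therefore a left-active $t$-block followed by a word counted in $V_t$. Thus $V_{t+1}=(1-h_t)V_t$, so that $U_t=V_t^+/V_0^+$ and $W_t(z)=V^-_t/V^-_0$.

Since leading words are odd, Lemma 3.1 gives (3). Letting $z\to1$ extends (3) to $z=1$ and gives $U_t(1)=u_t$. Finally, $|h_t^-|\leqslant h_t^+$ implies $0<(1-h_t^+)(1-h_t^-)\leqslant1$. ∎

On $\mathbb Z$, the blocks between consecutive $t$-unchanged sites that equal a given $t$-block $w$ have density $\mu(w)u_t^2$.

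### 3.3. Dislocations

A dislocation can outlive its end sites by being hit from both sides at once. The next lemma controls this effect.

**Lemma 3.2.**

(i) $\displaystyle\theta:=\sum_{t}\Big(\sum_{\tau(w)=t}\mu(w)\Big)^2\leqslant\frac78$.

(ii) Let $0<\gamma\leqslant1$. If $u_t^2\leqslant K(1+t)^{-\gamma}$ for $t\leqslant T$, then $Q_t\leqslant360K(1+t)^{-\gamma}$ for $t\leqslant T$.

(iii) The expected number of times after $t$ at which a given edge carries a dislocation that is hit is at most $\frac32\beta_t$.

(iv) Two edges at distance $d$ both carry dislocations at time $t$ with probability at most $\beta_t\beta_m$, where $m=\min\{t,\lfloor(d-1)/2\rfloor\}$.

*Proof.* (i) Take leading words $w,w'$ with the same $\tau$, and join the mirror image of $w$ to $w'$ by an even step. The result is a $t$-block for all $t\geqslant\tau$. It determines $w$ and $w'$, because the joining edge is the only edge that never carries a pulse. The single even steps and the word $(-1,1)$ are further $t$-blocks for $t\geqslant1$. As all $t$-blocks have total weight $1$, we get $(1-2a)(1+\theta)+a^2\leqslant1$. Now use $a\leqslant1/4$.

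(ii) Let $m\leqslant t$. Histories avoiding $[1,m]$ contribute at most $u_m^2$ to $Q_t$. For a history starting at $\tau\leqslant m$, Lemma 3.1 gives
$$q_t(\{\tau\}\cup S)=\sum_{\tau(w)=\tau}\mu(w)\,q_{t-|w|}(S-|w|).$$
Since $Q$ is non-increasing, Minkowski's inequality yields $Q_t\leqslant u_m^2+\theta Q_{t-m}$. Choose $m=\lfloor(1+t)/10\rfloor$. Then $M:=\max_{t\leqslant T}(1+t)^\gamma Q_t$ satisfies $M\leqslant10K+\frac{35}{36}M$.

(iii) Given any history up to time $s$, the conditional probability $h$ of a change at time $s+1$ is at most $1/2$. For the empty history, $h=h_s^+(1)$. The general case follows from Lemma 3.1 by induction on the size of the history. So a two-sided hit, of probability $h^2$, is at most half as likely as a one-sided hit, of probability $2h(1-h)$. A one-sided hit removes the dislocation.

(iv) Let $S,S'$ be the histories on $[1,t]$ of the two ends of the word between the edges. The probability in question is $b^2\,\mathbb E[q_t(S)q_t(S')]$. The restrictions of $S$ and $S'$ to $[1,m]$ are independent with law $q_m$. Put $g(R):=\max\{q_t(S):S\cap[1,m]=R\}$. By Cauchy–Schwarz the expectation is at most $\big(\sum_Rq_m(R)g(R)\big)^2\leqslant Q_mQ_t$. ∎

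An odd block always contains a pulse, so odd blocks force decay.

**Proposition 3.2.** Let $\kappa\in[2,4]$ and $0<c_0\leqslant1$, and suppose that $\pi_t\geqslant c_0u_t^{\kappa-2}$ for all $t$. Then, with $\gamma=1/(\kappa-1)$ and $C$ absolute,
$$u_t^2+\beta_t\leqslant Cc_0^{-2}(1+t)^{-\gamma}.$$

*Proof.* Let $K:=\max_{s\leqslant T}(1+s)^\gamma u_s^2$ and $2\leqslant2t\leqslant T$. Put $\delta:=c_0u_{2t}^\kappa$ and $\ell:=\lceil2/\delta\rceil\leqslant3/\delta$.

At any time $s\leqslant2t$, odd blocks have density $\pi_su_s^2\geqslant\delta$. Blocks longer than $\ell$ have density at most $1/\ell$. Hence odd blocks of length at most $\ell$ have density at least $\delta/2$.

Within the next $\ell$ time steps, each of these blocks has an *event*: one of its ends changes, or one of its dislocations is hit. Otherwise it would still contain a pulse, which would have travelled $\ell$ steps in one direction inside it. An event belongs to at most two blocks, so the density of events in $(s,s+\ell]$ is at least $\delta/4$.

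By Lemma 3.2(ii) and (iii), the density of all events after time $t$ is at most $u_t^2+\frac32\beta_t\leqslant CKt^{-\gamma}$. If $t\geqslant\ell$, then $(t,2t]$ contains at least $t\delta/6$ disjoint windows of length $\ell$, whence $\delta^2\leqslant CKt^{-1-\gamma}$. If $t<\ell$, the same bound follows from $\delta<3/t$.

Since $(1+\gamma)/\kappa=\gamma$, we obtain $u_{2t}^2\leqslant(Cc_0^{-2}K)^{1/\kappa}t^{-\gamma}$. By monotonicity, $K\leqslant C(c_0^{-2}K)^{1/\kappa}$. So $K\leqslant Cc_0^{-2}$ uniformly in $T$, and Lemma 3.2(ii) bounds $\beta_t$. ∎

Because $u_tW_t\leqslant1$, (2) gives $\pi_t\geqslant2au_t^2$. The case $\kappa=4$ therefore always applies, and with $C$ absolute,
$$u_t^2+\beta_t\leqslant Ca^{-2}(1+t)^{-1/3}. \tag{4}$$

### 3.4. Pulses

Put $B_r:=1+\sum_{i\leqslant r}\beta_i$ and $\Sigma_t:=\sum(\beta_rB_r)^{1/2}$, where the sum runs over all $r=2^j-1<t$.

**Lemma 3.3.** We have $n_t\leqslant C(1+\Sigma_t)t^{-1/2}$. If $\Sigma_\infty$ is below a positive threshold depending only on $a$, then $n_t\asymp t^{-1/2}$.

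*Proof.* Fix $t$. Let $\xi_k=\pm1$ if the initial step on the edge $(k,k+1)$ is $\pm1$, and $\xi_k=0$ otherwise. Let $\varepsilon_k=1$ or $-1$ if this edge carries a dislocation that is removed by time $t$ from the left or from the right, respectively, and $\varepsilon_k=0$ otherwise.

Define $G(0)=0$ and $G(k+1)-G(k)=\xi_k+2\varepsilon_k$. Let $N_s(k)$ count the changes of site $k$ up to time $s$, and put $G_s:=G+N_s$. By induction on $s\leqslant t$, on every edge without a dislocation the increment of $G_s$ equals the step in $\{0,\pm1\}$. A changing site therefore copies the value of $G_s$ along with the label. Each pulse causes a change, and each change has at most two causes. Thus
$$t\,n_t\leqslant2\,\mathbb EN_t(0)\leqslant2\,\mathbb E\max_{|k|\leqslant t}G(k). \tag{5}$$

Split $\varepsilon=\sum_j\varepsilon^{(j)}$ according to removal times in $[2^j,2^{j+1})$. Each $\varepsilon_k^{(j)}$ is centred by reflection symmetry and depends only on steps within distance $2^{j+1}$. It vanishes unless the dislocation is present at time $r=2^j-1$.

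Divide the edges into groups of $\ell=2^{j+2}$, so that the group sums are $1$-dependent. By Lemma 3.2(iv), the number $Y$ of dislocations in a group at time $r$ satisfies $\mathbb EY^2\leqslant C\ell\beta_rB_r$. Apply Doob's inequality separately to the even and the odd groups, and bound an incomplete group by $(\sum Y^2)^{1/2}$. For $M\geqslant t$ this gives
$$\Big\|\max_{k\leqslant M}\Big|\sum_{0\leqslant i<k}\varepsilon_i\Big|\Big\|_2\leqslant C\Sigma_t\sqrt M$$
with $C$ absolute. The $\xi_k$ are independent and centred, so (5) yields the upper bound.

For the lower bound, $|G_t(M)-G_t(0)|$ is at most the number of pulses in $[0,M]$ at time $t$. Also $\mathbb E|\xi_0+\dots+\xi_{M-1}|\geqslant c_a\sqrt M$. Hence
$$Mn_t\geqslant(c_a-C\Sigma_\infty)\sqrt M-C(1+\Sigma_\infty)\sqrt t.$$
Take $M$ to be a large multiple of $t$. ∎

In particular, for $0<\gamma<1/2$,
$$\beta_t=O(t^{-\gamma})\quad\text{implies}\quad\rho_t=O(t^{-\gamma}). \tag{6}$$

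## 4. The clustering rate

### 4.1. Strategy and main results

By Proposition 3.1, the sequence $F_t:=u_tW_t$ decreases from $1$ to a limit $F_\infty\geqslant0$. This limit decides the regime, as we show in two steps.

**I. Local analysis.** Reflecting a leading word at a dislocation produces an odd block. This bounds the weight of leading words in terms of $\pi_t$.

**II. Global analysis.** By (3), these weights control the losses of $F_t$. We deduce that $F_t$ either stays bounded below or is at most of order $1/W_t$, up to a logarithm.

**Theorem 4.1.** Let $0<a\leqslant1/4$ and $b>0$. Exactly one of the following holds.

- **(A)** $\rho_t\asymp p_t\asymp t^{-1/3}$.
- **(B)** $\rho_t+p_t=O(t^{-\gamma})$ for every $\gamma<1/2$.

There is an absolute constant $C_*$ such that (A) holds if and only if, for some $T\geqslant0$,
$$b\,u_T\geqslant C_*\,\pi_T\ln\frac1{a\,u_T}. \tag{7}$$

**Theorem 4.2.** Both alternatives occur.

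(i) For each $a$ there is $b_0>0$ such that $\rho_t\asymp t^{-1/2}$ and $p_t=O(t^{-1})$ whenever $b\leqslant b_0$.

(ii) Alternative (A) holds whenever $b\geqslant2C_*a\ln(1/a)$.

### 4.2. Local analysis

From now on, sums over $w$ run over leading words, and $\eta:=2a/b$.

**Lemma 4.1.** For every $t$,
$$\sum_{\tau(w)\leqslant t\leqslant\tau(w)+|w|}\mu(w)\leqslant\frac{\eta}{W_t^2}.$$

*Proof.* Put a dislocation in front of $w$. Up to time $\tau$ the word $w$ evolves as in isolation. Then the dislocation reflects the pulse, which crosses the monochromatic word and changes its right end at time $\tau+|w|+1$. The new left end never changes. So the extended word is an odd $t$-block for $\tau\leqslant t\leqslant\tau+|w|$, of weight $b\mu(w)$. Now use (2). ∎

**Lemma 4.2.** For $1\leqslant t\leqslant T'$,
$$\Lambda_t:=\sum_{\sigma(w)<t\leqslant\tau(w)\leqslant T'}\mu(w)\leqslant2\eta\sum_{2^j\leqslant T'}\min\{W_t^{-2},W_{2^j}^{-2}\}.$$

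*Proof.* Consider a word in this sum with $2^j\leqslant|w|<2^{j+1}$. Then $2^j\leqslant T'$ and $t\leqslant\tau<t+|w|$. Hence $[\tau,\tau+|w|]$ contains $t+2^j$ or $t+2^{j+1}$. Apply Lemma 4.1 at these two times, and note that $W$ is non-decreasing by (3). ∎

### 4.3. Global analysis

**Proposition 4.1.** There is an absolute constant $C_*$ such that (7) implies $F_\infty\geqslant F_T/2$.

*Proof.* Put $f:=F_T$ and let $T'>T$. We assume $F_s\geqslant f/2$ for $s<T'$ and prove it for $s=T'$. All constants in this proof are absolute.

For $1\leqslant s\leqslant T'$ we have $W_s\geqslant f/(2u_{s-1})$, so (4) gives $W_s^{-2}\leqslant C(af)^{-2}s^{-1/3}$. Summing in Lemma 4.2, we obtain
$$\Lambda_t\leqslant\psi(W_t),\qquad\text{where }\ \psi(x):=C\eta\,x^{-2}\ln\frac{x}{af}.$$
Since $af\leqslant1/4$, the function $\psi$ decreases on $[1,\infty)$.

By (3),
$$F_{t-1}-F_t=(u_{t-1}-u_t)W_{t-1}-u_t(W_t-W_{t-1})\leqslant\sum_{\tau(w)=t}\mu(w)\,(u_\sigma W_\tau-u_\tau W_\sigma).$$
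Put $d_t:=(W_t-W_{t-1})+W_{t-1}(u_{t-1}-u_t)$. If $\sigma\geqslant T$, then
$$u_\sigma W_\tau-u_\tau W_\sigma=u_\sigma(W_\tau-W_\sigma)+W_\sigma(u_\sigma-u_\tau)\leqslant\sum_{\sigma<t\leqslant\tau}d_t.$$
If $\sigma<T<\tau$, the left-hand side is at most $W_\tau\leqslant W_T+\sum_{T<t\leqslant\tau}d_t$.

Moreover, $d_t\leqslant2(W_t-W_{t-1})+(F_{t-1}-F_t)$. Therefore
$$F_T-F_{T'}\leqslant W_T\Lambda_{T+1}+\sum_{T<t\leqslant T'}d_t\Lambda_t\leqslant2W_T\psi(W_T)+2\int_{W_T}^\infty\psi\leqslant\frac{C\eta}{W_T}\ln\frac1{a\,u_T}.$$
As $\pi_T=2a/W_T^2$, condition (7) with $C_*=2C$ says that the last expression is at most $f/2$. ∎

**Proposition 4.2.** If $F_\infty>0$, then $u_t\asymp t^{-1/6}$.

*Proof.* By (4), $W_t\geqslant F_\infty/u_t\geqslant c(1+t)^{1/6}$. It remains to show $W_t\leqslant Ct^{1/6}$.

The inequalities $\Phi^-_t\leqslant\Phi^+_t$ and $U_t(z)W_t(z)\leqslant1$, together with (2), give
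$$W_t(z)^4\leqslant(1-z)^{-1}.$$

By (3), $W_t(z)$ is the sum of $\prod\mu(w)z^{|w|}$ over all sets of leading words whose intervals $(\sigma,\tau]$ are disjoint and contained in $(0,t]$. Removing a word from such a set gives another such set. Hence
$$\frac{d}{dz}\ln W_t(z)\leqslant\sum_{\tau(w)\leqslant t}\mu(w)|w|\leqslant\eta\sum_{s\leqslant2t}W_s^{-2}\leqslant Ct^{2/3},$$
where the second inequality is Lemma 4.1 summed over time. Taking $z=1-t^{-2/3}$, we find $W_t\leqslant CW_t(z)\leqslant Ct^{1/6}$. ∎

### 4.4. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* If (7) holds for some $T$, then $u_t\asymp t^{-1/6}$ by Propositions 4.1 and 4.2. The lower bounds in (A) follow from (1), and the upper bounds from (4) and (6).

If (7) fails for every $T$, then for each $\epsilon\in(0,1)$ there is $c_0>0$ with $\pi_t\geqslant c_0u_t^{1+\epsilon}$ for all $t$. Proposition 3.2 with $\kappa=3+\epsilon$, together with (6), gives (B). Clearly (A) and (B) exclude each other. ∎

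For rare dislocations we need one more lemma, which is proved in Appendix A.

**Lemma 4.3.** If $b\leqslant a/500$, then $W_t\leqslant e^2$ for all $t$.

*Proof of Theorem 4.2.* (i) By Lemma 4.3 and (2), $\pi_t\geqslant2ae^{-4}$. Proposition 3.2 with $\kappa=2$ gives $p_t+\beta_t\leqslant C/(1+t)$, with $C$ independent of $b$. Since also $\beta_t\leqslant b$, dominated convergence shows that $\Sigma_\infty\to0$ as $b\to0$. Lemma 3.3 then gives $n_t\asymp t^{-1/2}$.

(ii) The assumption is (7) for $T=0$. ∎

## 5. The cyclic particle system

In the system of [2], each ordered pair $(k,k')$ of neighbours has a Poisson clock of rate $1$. When it rings, $k'$ adopts the colour of $k$ if $x_k=x_{k'}+1$. Pulses now jump at rate $1$ and are reflected as before. When two pulses meet they *collide*: opposite ones annihilate, and parallel ones merge into a new dislocation.

Because dislocations are now created, (1) fails and we argue differently. Each reflection or collision lowers the number of interfaces, so $\rho_t$ is still non-increasing.

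**Theorem 5.1.** For the four-colour cyclic particle system started from the uniform product measure, $\rho_t=O(t^{-\gamma})$ for every $\gamma<1/3$.

**Lemma 5.1.** Start from any colouring of a ring with $M\geqslant3$ sites, and let $\lambda\geqslant C\ln M$. At time $s$ there are at most $\lambda(1+M/\sqrt s)$ pulses, except with probability $e^{-c\lambda}$.

*Proof.* Suppose there are $m\geqslant2$ pulses, and put $d:=100M/m$. We claim that the expected number of pulses lost by time $65d^2$ is at least $cm$. Let $T:=64d^2$. We may assume that the expected loss by time $T$ is at most $m/100$.

Call a pulse *regular* if at time $T$ the following hold:

- it is alive and has made at least $T/2$ jumps;
- both neighbouring pulses are within distance $d$, with no newly created dislocation in between;
- neither it nor these neighbours were ever reflected at a newly created dislocation.

At most $m/100$ gaps exceed $d$. Each new dislocation costs two pulses and spoils at most three. So the expected number of regular pulses is at least $m/2$.

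A regular pulse is reflected only at edges it has not visited before. If its range, lifted to $\mathbb Z$, has length $R$, it has therefore made at most $R(R+1)$ jumps. Thus $R\geqslant4d$, and the pulse has visited all edges within distance $2d$ on one side, say the left. Its left neighbour entered this cleared stretch moving right and has not been reflected since.

At time $T$ we thus have a pair within distance $d$, with no dislocation in between, in which one pulse moves towards the other. While both are alive, their distance decreases at rate at least $1$ and increases at rate at most $1$. With probability at least $c$, one of them dies within a further time $d^2$. Each pulse belongs to at most two pairs, which proves the claim.

Consequently, as long as $m>\lambda(1+M/\sqrt s)$, each time window of length $Cs/\lambda^2$ removes a fixed fraction of the pulses with probability at least $c$. There are $c\lambda^2$ such windows before time $s$, and $C\ln M$ successes suffice. A binomial tail bound concludes the proof. ∎

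Give a dislocation the *charge* $(-1)^\alpha$, where $\alpha$ is either of its two colours. Give a pulse the charge $\frac12(-1)^\alpha$, where $\alpha$ is its invading colour. When a site changes colour, inspection of the four possible colours of its other neighbour shows that the total charge on its two edges is conserved, except for an *error* $\pm1$ at a collision. Shifting all colours by one reverses all charges and errors.

Fix a small $\epsilon>0$ and let $L$ be a power of $2$. We say that an event is *likely* if its complement has probability $O(L^{-A})$ for every $A$.

**Lemma 5.2.** We have $n_L=O(L^{-1/2+3\epsilon})$. It is likely that at time $L$ every subinterval of $[0,L]$ has total charge of modulus at most $L^{1/2+5\epsilon}$.

*Proof.* For dyadic $1\leqslant s\leqslant L$, divide $\mathbb Z$ into cells of length $\ell=\lceil L^\epsilon s\rceil$. It is likely that within $[-L^2,L^2]$ no chain of successive clock rings covers distance $\ell$ by time $s$. In that case the evolution of a cell up to time $s$ is determined by the cell and its two neighbours.

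Closing five consecutive cells into a ring and applying Lemma 5.1 gives the bound on $n_L$. It also shows that each cell is likely to have at most $L^{3\epsilon}\sqrt s$ collisions during $(s/2,s]$. For $s=1$ we use $(0,1]$ instead, where this bound is trivial.

Trace the colours of the two ends of a subinterval back to time $0$. The charge between these two ancestral lines changes only through errors located between them. Its initial value is a sum of at most $CL^{1+\epsilon}$ consecutive charges, which are bounded, centred and $1$-dependent.

During $(s/2,s]$, the region between the lines consists of at most $CL/s$ consecutive whole cells and parts of at most six further cells. Compute the error sum of each cell from its three-cell neighbourhood, and truncate it at $\pm L^{3\epsilon}\sqrt s$. It is likely that this changes nothing. The resulting variables are bounded, centred and $2$-dependent.

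By Hoeffding's inequality and a union bound, it is likely that all consecutive sums of these variables, and of the initial charges, are at most $L^{1/2+4\epsilon}$ in modulus. The partial cells contribute less. Summing over the $O(\ln L)$ scales proves the lemma. ∎

*Proof of Theorem 5.1.* Let $s\geqslant L$. Call a dislocation *old* if it is present throughout $[L,s]$. The other dislocations at time $s$ have density at most $n_L$. Call the gap between two consecutive old dislocations *odd* if it contains an odd number of pulses. Let $g_s$ be the density of odd gaps of length at most $L$.

The odd gaps divide the old dislocations in $[0,L]$ into runs of equal charge. No pulse crosses an old dislocation during $[L,s]$. So the size of a run is at most the modulus of the charge of its span at time $L$, plus twice the number of pulses in that span at time $L$. Summing over runs, taking expectations and using Lemma 5.2, we get
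$$\rho_s\leqslant C_1L^{-1/2+5\epsilon}(1+Lg_s).$$
Hence $g_s\geqslant1/L$ as long as $\rho_s\geqslant\vartheta_L:=2C_1L^{-1/2+5\epsilon}$.

An odd gap of length at most $L$ contains a pulse. With probability at least $1/2$, a reflection or collision occurs in it or at its ends within time $2L$. Therefore $\rho_s-\rho_{s+2L}\geqslant c/L$ as long as $\rho_s\geqslant\vartheta_L$.

It follows that $\rho$ falls from $\vartheta_{L/2}$ to $\vartheta_L$ within time $CL^{3/2+5\epsilon}$. Summing over dyadic $L$, we get $\rho_t\leqslant\vartheta_L$ for $t\geqslant CL^{3/2+5\epsilon}$. As $\epsilon$ is arbitrary, the theorem follows. ∎

## 6. Outlook and discussion

The main open point is which alternative holds for $a=b=1/4$. The simulations in [6, 8] point to (A). Theorem 4.2(i) shows that a proof must use the actual densities, since symmetry and independence alone allow both regimes.

The quantities $u_T$ and $W_T$ are polynomials in $(a,b)$, and under (A) the inequality (7) is strict for large $T$. The region where (A) holds is therefore open, and each of its points can in principle be certified by a finite computation. Our constant $C_*$ is far too crude for this to be practical.

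We also do not know whether the two regimes are separated by a single curve. For the particle system, a matching lower bound remains open, as does the exponent $3/4$ predicted in [8] for three colours.

## Appendix A. Proof of Lemma 4.3

Put $\omega_T:=\sum_{\tau(w)\leqslant T}\mu(w)$. By (3), $W_T\leqslant e^{\omega_T}$, and the leading words with $\sigma=0$ have total weight at most $1$. We show that
$$\omega_T\leqslant1+8b\,\omega_{T-1}/\pi_{T-1}. \tag{8}$$
If $\omega_{T-1}\leqslant2$, then (8) and (2) give $\omega_T\leqslant1+8e^4b/a\leqslant2$, so the lemma follows by induction.

**Trains.** A *train* is a word whose left end eventually carries the label of its right end; length $0$ is allowed. Iterating Lemma 3.1 shows that a train with history $S$ is a concatenation of $|S|$ leading words. It also shows that every word is a train with the same history, followed by a word with empty history that evolves as in isolation.

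Let $\Omega(S)$ be the total weight of trains with history $S$. Splitting off the first leading word and using Minkowski's inequality gives $\sum_{|S|=j}\Omega(S)^2\leqslant\theta^j$. Hence $\sum_S\Omega(S)^2\leqslant8$ by Lemma 3.2(i). Splitting off the last leading word gives
$$\sum_{\max S<r\leqslant T-1}\Omega(S\cup\{r\})\leqslant\Omega(S)\,\omega_{T-1}.$$

**Decomposition.** Let $w$ be leading with $\sigma>0$ and $\tau\leqslant T$, and let $\alpha$ be the colour of its right end. The left end of the corresponding family pauses at least once on its way to $0$. Let the last pause be at site $m\geqslant1$, from time $s$ to $s+1$. Then $\tau=s+1+m$.

The edge $(m-1,m)$ has step $1$ at time $s+1$, and site $m$ has not just changed. So this edge carried a dislocation up to time $s$, which was removed from the left. Write $w=y\,(2)\,y'$. By Lemma 2.1, $y'$ is a train with some history $S\subset[1,s]$. Up to time $s+1$, the right end of $y$ changes exactly at the times in $S\cup\{s+1\}$.

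Each site $i<m$ is invaded at time $\tau-i$, so it has colour $\alpha-1$ at time $\tau-1-i$. The same holds for $y$ in isolation, because the two orbits agree for $i+t\leqslant\tau-1$. By induction on time, site $i$ of the isolated word $y$ keeps the colour $\alpha-1$ from then on. Thus $y$ is monochromatic from time $\tau-1$, its left end never changes, and its right end has history exactly $S\cup\{s+1\}$.

The mirror image of $y$ is therefore a train with history $S\cup\{s+1\}$, followed by a word $v$. The ends of $v$ never change, and $v$ is monochromatic at time $T-1$. So $v$ is a concatenation of even $(T-1)$-blocks, and such concatenations have total weight $1/\pi_{T-1}$.

Since $s+1\leqslant T-1$, the leading words with $\sigma>0$ and $\tau\leqslant T$ have total weight at most
$$\frac b{\pi_{T-1}}\sum_S\Omega(S)^2\,\omega_{T-1}.$$
This proves (8). ∎
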